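\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\FD}{\mathcal{F}(\Delta)}
\newcommand{\modu}{\text{-}\mathrm{mod}}
\newcommand{\oW}{\overline{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Quasi-hereditary algebras, triangular actions and boxes]
{Quasi-hereditary algebras, triangular actions and boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
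By a theorem of Koenig, K\"ulshammer and Ovsienko, quasi-hereditary algebras
are, up to Morita equivalence, the Burt-Butler algebras of directed boxes, and
modules with standard filtration are box representations. An elementary proof
of this theorem will be given, which uses neither $A_\infty$-structures nor
differential graded categories. The underlying algebra of the box parametrises
triangular module structures on direct sums of standard modules. The box is the
comatrix coring of the universal such structure, and a computation with
$2\times 2$ block matrices determines the kernel of its counit.

\bigskip
{\bf MR Subject Classification.} 16G10, 16T15, 17B10.
\end{abstract}

\tableofcontents

\section{Introduction}

Quasi-hereditary algebras are the finite dimensional algebras behind highest
weight categories. Schur algebras and blocks of category $\mathcal O$ are the
classical examples. Their standard objects, Weyl modules and Verma modules, are
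constructed from a Borel subgroup or a Borel subalgebra. For an abstract
quasi-hereditary algebra no such subalgebra is given. What is available instead
is the exact category $\FD$ of modules filtered by standard modules.

Koenig, K\"ulshammer and Ovsienko have shown that $\FD$ can always be described
by a directed algebra together with a coring over it, that is, by a directed
box. The aim of this article is to give a short and self-contained proof of
their result:

\begin{thm}[{\cite[Theorem 1.1]{KKO14}}]\label{main}
For a finite dimensional algebra $A$ the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is quasi-hereditary.
\item $A$ is Morita equivalent to the right Burt-Butler algebra $R_\fB$ of a
directed box $\fB$.
\item $A$ is Morita equivalent to the left Burt-Butler algebra $L_{\fB'}$ of a
directed box $\fB'$.
\end{enumerate}
Moreover, for any quasi-hereditary structure on $A$, the box $\fB$ can be chosen
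such that the Morita equivalence preserves the standard modules and $\FD$ is
equivalent to $\fB\modu$ as an exact category.
\end{thm}

The main task is to construct $\fB$ from $A$. As a vector space, a module in
$\FD$ has the form $\bigoplus_i\Delta(i)\otimes X_i$, and $A$ acts on it by block
triangular matrices with known diagonal. We take the unknown entries as
generators of an algebra $B$ and the module axioms as its relations. This
algebra is directed, and there is a universal $A$-$B$-bimodule $P$. The box is
$\fB=(B,P^*\otimes_AP)$. By adjunction, its morphisms are the $A$-linear maps.
The one thing that is not formal is that its counit has a projective kernel.
This comes down to Lemma \ref{key}: the off-diagonal part of an $A$-linear map
starting in $P$ can be prescribed freely.

As in \cite{KKO14}, the theorem yields Borel subalgebras in the sense of
\cite{Koe95}:

\begin{cor}\label{borel}
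Each quasi-hereditary algebra is Morita equivalent, compatibly with standard
modules, to one containing an exact Borel subalgebra.
\end{cor}

The proof in \cite{KKO14} transfers an $A_\infty$-structure to
$\Ext^*_A(\Delta,\Delta)$ and applies Keller and Lef\`evre-Hasegawa's description
of $\FD$ by twisted stalks \cite{Kel01,LH03}. It then turns the dual of the bar
construction into a box, builds an exact structure through normal forms of
morphisms, and concludes by Burt-Butler theory and Dlab-Ringel standardisation.
The later treatments known to us, such as the survey \cite{Kul16} and the
generalisation by Bautista, P\'erez and Salmer\'on \cite{BPS20}, also go through
the $A_\infty$-structure. None of these results is assumed here. Beyond
textbook module theory we quote one fact, and only for part (iii): the opposite
of a quasi-hereditary algebra is quasi-hereditary.

Several ingredients have a history. Triangular actions are a concrete form of
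twisted stalks, with Hochschild cochains in place of the Yoneda algebra. They
are close to Laudal's noncommutative deformations of a family of modules
\cite{Lau02}, and defining an algebra by generic matrix entries is a classical
device, see \cite{Ber74}. Comatrix corings are due to El Kaoutit and
G\'omez-Torrecillas \cite{EG03}. Brzezi\'nski, Koenig and K\"ulshammer
\cite{BKK20} have obtained boxes as dual corings when a suitable exact Borel
subalgebra is already given. The passage from a box to a quasi-hereditary
algebra, Theorem \ref{boxtoalgebra}, is known from \cite{BB91} and \cite{KKO14};
we include a direct proof.

Our box is usually larger than the one in \cite{KKO14}, which has the additional
property now called regularity \cite{BKK20}. This property is not part of Theorem
\ref{main}, but it can be achieved by adding linear relations to $B$.

\medskip

The article is organised as follows. Section \ref{sec:qh} fixes notation for
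quasi-hereditary algebras. Section \ref{sec:boxes} does the same for boxes and
shows that their right algebras are quasi-hereditary in the directed case. The
algebra $B$ is constructed in Section \ref{sec:quiver} and the box in Section
\ref{sec:comatrix}. Section \ref{sec:proofs} deduces the results stated above.
The appendix, on which the proofs do not depend, contains an example and the
regular version of the construction.

\medskip

We work over an algebraically closed field $\kk$, and $\otimes$ means
$\otimes_\kk$. Algebras and modules are finite dimensional, modules are left
modules, and paths are composed like maps.

\section{Quasi-hereditary algebras}\label{sec:qh}

Let $A$ be an algebra with simple modules $L(1),\dots,L(n)$ and projective covers
$P(1),\dots,P(n)$. The \emphbf{standard module} $\Delta(i)$ is the largest
quotient of $P(i)$ whose composition factors are among $L(1),\dots,L(i)$. One
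calls $A$ \emphbf{quasi-hereditary} if, for all $i$, $\End_A(\Delta(i))=\kk$ and
the kernel of $P(i)\to\Delta(i)$ is filtered by modules $\Delta(j)$ with $j>i$.
In this case $A^{op}$ is quasi-hereditary as well \cite[Theorem 1]{DR92}. The
category $\FD$ of modules filtered by standard modules contains $A$. Its exact
structure is given by the short exact sequences of $A$-modules with terms in
$\FD$.

Given any modules $\Delta(1),\dots,\Delta(n)$, an \emphbf{ordered filtration} of
a module $N$ is a chain of submodules
$N=N_1\supseteq\dots\supseteq N_{n+1}=0$ such that $N_i/N_{i+1}$ is a direct sum
of copies of $\Delta(i)$.

For a quasi-hereditary algebra, $\Hom_A(\Delta(i),\Delta(j))=0$ for $i>j$, since
$L(i)$ does not occur in $\Delta(j)$. Applying $\Hom_A(-,\Delta(j))$ to
$P(i)\to\Delta(i)$ and its kernel then gives $\Ext^1_A(\Delta(i),\Delta(j))=0$
for $i\geq j$. So adjacent factors in the wrong order can be interchanged, and
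every module in $\FD$ has an ordered filtration.

\begin{lem}\label{ordered}
Let $\Delta(1),\dots,\Delta(n)$ be modules with $\End(\Delta(i))=\kk$ and with
$\Hom(\Delta(i),\Delta(j))=0$ for $i>j$. Then homomorphisms respect ordered
filtrations. A direct summand of a module $N$ with an ordered filtration inherits
one, whose factors are direct summands of those of $N$.
\end{lem}

\begin{proof}
The first claim holds since $\Hom(N_i,N'/N'_i)=0$. For the second, apply the
first to the projection onto the summand and use the Krull-Schmidt theorem.
\end{proof}

\begin{lem}\label{recognition}
Let $R$ be an algebra with ${}_RR=Q(1)\oplus\dots\oplus Q(n)$, and let
$Q(i)\to\Delta(i)$ be epimorphisms of $R$-modules such that
\begin{enumerate}[(a)]
\item $\Hom_R(Q(j),\Delta(i))$ is zero for $j>i$ and one-dimensional for $j=i$,
\item the kernel of $Q(i)\to\Delta(i)$ has an ordered filtration involving only
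$\Delta(j)$ with $j>i$.
\end{enumerate}
Then $R$ has exactly $n$ simple modules and is quasi-hereditary with standard
modules $\Delta(i)$.
\end{lem}

\begin{proof}
By (a), the $\Delta(i)$ satisfy the assumptions of Lemma \ref{ordered}. Write
$Q(i)=P(i)\oplus Q'$, where $P(i)\to\Delta(i)$ is a projective cover and $Q'$ maps
to zero. Each indecomposable summand of $P(i)$ maps non-trivially to $\Delta(i)$.
So $P(i)$ is indecomposable by (a); let $L(i)$ be its top. Again by (a), $L(j)$
does not occur in $\Delta(i)$ for $j>i$. In particular the $L(i)$ are pairwise
non-isomorphic. As $R$ is filtered by the $\Delta(i)$, every simple module is a
quotient of some $\Delta(i)$, hence is one of the $L(i)$.

The kernel $K$ of $P(i)\to\Delta(i)$ is a direct summand of the kernel in (b). By
Lemma \ref{ordered} it is filtered by $\Delta(j)$ with $j>i$. Thus each non-zero
quotient of $K$ has a composition factor $L(j)$ with $j>i$, and $\Delta(i)$ is the
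standard module.
\end{proof}

\section{Boxes and their representations}\label{sec:boxes}

\subsection{Directed boxes}

An algebra $B$ is \emphbf{directed} if there are non-zero orthogonal idempotents
$e_1,\dots,e_n$ with sum $1$ such that $e_iBe_i=\kk e_i$ and $e_jBe_i=0$ for
$j<i$. Its simple modules will be denoted by $S(i)$. For a $B$-module $X$ put
$X_i=e_iX$. Then $X_{\geq i}=\bigoplus_{j\geq i}X_j$ is a submodule, and
$X_{\geq i}/X_{\geq i+1}$ is a direct sum of copies of $S(i)$.

\begin{defn}
A \emphbf{box} $\fB=(B,W)$ is an algebra $B$ with a $B$-bimodule $W$, a
coassociative bimodule map $\mu:W\to W\otimes_BW$ and a counit
$\varepsilon:W\to B$. It is \emphbf{directed} if $B$ is directed, $\varepsilon$ is
surjective, and $\oW=\ker\varepsilon$ is a finite direct sum of bimodules
$Be_j\otimes e_iB$ with $i<j$.
\end{defn}

This is the definition in \cite{KKO14}, with the vertices of the bigraph numbered
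increasingly along its arrows.

The category $\fB\modu$ of \emphbf{representations} has the $B$-modules as
objects, and
\[
\Hom_\fB(X,Y)=\Hom_B(W\otimes_BX,Y),\qquad g\circ f=g(1\otimes f)(\mu\otimes 1).
\]
There is a functor $B\modu\to\fB\modu$, which is the identity on objects and sends
$u$ to $u(\varepsilon\otimes1)$. We omit it from the notation. A pair of morphisms
$Y\to E\to X$ in $\fB\modu$ is an \emphbf{exact pair} if it is isomorphic to the
image of a short exact sequence of $B$-modules; see also Remark \ref{vertexwise}.

The \emphbf{opposite box} $\fB^{op}=(B^{op},W)$ is obtained by interchanging the
two sides of $W$ and the two tensor factors in $\mu$. If $\fB$ is directed, so is
$\fB^{op}$, for the reversed numbering. The \emphbf{right} and \emphbf{left
Burt-Butler algebras} are
\begin{equation}\label{leftright}
R_\fB=\End_\fB(B)^{op},\qquad L_\fB=\End_{\fB^{op}}(B^{op})=(R_{\fB^{op}})^{op}.
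\end{equation}

\subsection{The right algebra of a directed box}

\begin{thm}\label{boxtoalgebra}
Let $\fB=(B,W)$ be a directed box with $n$ vertices, $R=R_\fB$ and
$G=\Hom_\fB(B,-):\fB\modu\to R\modu$. Then $R$ has exactly $n$ simple modules and
is quasi-hereditary with standard modules $\Delta_R(i)=GS(i)$. The functor $G$ is
an equivalence onto $\mathcal F(\Delta_R)$, under which exact pairs correspond to
short exact sequences.
\end{thm}

\begin{proof}
The sequence $0\to\oW\to W\to B\to0$ splits as a sequence of left modules. Hence
${}_BW$ is projective, and $G=\Hom_B(W,-)$ is exact on $B\modu$. Moreover,
\begin{equation}\label{restriction}
0\to\Hom_B(X,Y)\to\Hom_\fB(X,Y)\to\Hom_B(\oW\otimes_BX,Y)
\end{equation}
is exact, and the last map is surjective when $X$ is free. The last term is,
naturally in $X$, a direct sum of spaces $\Hom_\kk(X_i,Y_j)$ with $i<j$.

\emph{$G$ is fully faithful.} Both sides of
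$\Hom_\fB(X,Y)\to\Hom_R(GX,GY)$ are left exact contravariant functors of
$X\in B\modu$. The map is bijective for $X=B$, as $GB=R$. A free presentation
shows that it is bijective for all $X$.

\emph{$R$ is quasi-hereditary.} We apply Lemma \ref{recognition} to the
epimorphisms $Q(i)=G(Be_i)\to GS(i)$. For $j\geq i$, the last term of
\eqref{restriction} vanishes for $X=Be_j$ and $Y=S(i)$. So
$\Hom_R(Q(j),GS(i))=\Hom_B(Be_j,S(i))$, which gives (a). The kernel of
$Q(i)\to GS(i)$ is filtered by the modules $G((Be_i)_{\geq j})$ with $j>i$, which
gives (b).

\emph{Every extension $0\to GY\to N\to GX\to0$ is the image of an extension of
$B$-modules.} Choose an exact sequence $0\to\Omega\to B^m\to X\to0$. Since
$G(B^m)$ is projective, the given extension is the pushout of
$0\to G\Omega\to G(B^m)\to GX\to0$ along $Gf$ for some $f\in\Hom_\fB(\Omega,Y)$.
We may change $f$ by the restriction of any morphism $B^m\to Y$. Both maps
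\[
\Hom_\fB(B^m,Y)\to\Hom_B(\oW\otimes_BB^m,Y)\to\Hom_B(\oW\otimes_B\Omega,Y)
\]
are surjective, by the remarks following \eqref{restriction}. So we may assume
that $f$ vanishes on $\oW\otimes_B\Omega$, that is, $f\in\Hom_B(\Omega,Y)$. Now
form the pushout along $f$ in $B\modu$ and apply the exact functor $G$.

Each $GX$ is filtered by the $GS(i)$, and the essential image of $G$ has just been
shown to be closed under extensions. Hence it equals $\mathcal F(\Delta_R)$. The
claim on exact pairs follows from exactness of $G$ and the previous paragraph.
\end{proof}

\begin{rmk}\label{vertexwise}
In \cite{KKO14} exact pairs are defined vertex by vertex. The two definitions
agree, as follows. Directedness gives $e_j\oW e_i=0$ for $j\leq i$. Hence
$e_jWe_i=0$ for $j<i$, and $e_iWe_i=\kk\omega_i$ with $\varepsilon(\omega_i)=e_i$.
Then $\omega_i\otimes\omega_i$ spans $e_i(W\otimes_BW)e_i$, so
$\mu(\omega_i)=\omega_i\otimes\omega_i$ (compare \cite{Con20}). Thus
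$f\mapsto f_i=f(\omega_i\otimes-)$ is a functor to vector spaces. The requirement
in \cite{KKO14} on $Y\xrightarrow{f}E\xrightarrow{g}X$ is that $g\circ f=0$ and
that all sequences $0\to Y_i\to E_i\to X_i\to0$ are exact.

Our exact pairs clearly satisfy this. Conversely, since $e_jWe_i=0$ for $j<i$,
the morphisms $f$ and $g$ respect the filtrations $(-)_{\geq i}$. By
\eqref{restriction} they induce on the factors the $B$-linear maps $f_i$ and
$g_i$. So $0\to GY\to GE\to GX\to0$ is a filtered complex with exact factors. It
is therefore exact, and Theorem \ref{boxtoalgebra} applies.
\end{rmk}

\section{Filtered modules and triangular actions}\label{sec:quiver}

In this section and the next, $A$ is a quasi-hereditary algebra with standard
modules $\Delta(1),\dots,\Delta(n)$.

\subsection{The algebra $B$}

For a graded vector space $X=X_1\oplus\dots\oplus X_n$ and a graded linear map
$u=(u_i):X\to Y$ put
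\[
FX=\bigoplus_i\Delta(i)\otimes X_i,\qquad Fu=\bigoplus_i1\otimes u_i .
\]
A linear map $FX\to FY$ is \emphbf{raising} if it sends each
$\Delta(i)\otimes X_i$ into $\bigoplus_{j>i}\Delta(j)\otimes Y_j$. Let
$\Hom^+(X,Y)$ be the space of raising maps, and let $\rho_0$ be the action of $A$
on $FX$ as a direct sum of standard modules.

\begin{defn}
A \emphbf{triangular action} on $X$ is an algebra homomorphism
$\rho:A\to\End_\kk(FX)$ such that $\rho(a)-\rho_0(a)$ is raising for all $a\in A$.
\end{defn}

\begin{prop}\label{algebraB}
There is a directed algebra $B$ with $n$ vertices such that the $B$-module
structures on a graded space $X$ with $e_iX=X_i$ correspond bijectively to the
triangular actions on $X$. A graded map $u$ between $B$-modules is $B$-linear if
and only if $Fu$ is $A$-linear.
\end{prop}

\begin{proof}
Fix a basis of each $\Delta(i)$. The letters $r,s,t$ will run through the disjoint
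union of these bases, and $|s|=i$ means $s\in\Delta(i)$. Let $Q$ be the quiver
with vertices $1,\dots,n$ and one arrow $x^a_{ts}:|s|\to|t|$ for each $a$ in a
fixed basis of $A$ and each pair $s,t$ with $|s|<|t|$. For such $a$ define a
matrix $m(a)$ over $\kk Q$ by
\[
m(a)_{ts}=\begin{cases}
x^a_{ts}&\text{if }|s|<|t|,\\
(\text{coefficient of $t$ in $as$})\,e_{|s|}&\text{if }|s|=|t|,\\
0&\text{if }|s|>|t|,
\end{cases}
\]
and extend $m$ linearly to $A$. The formula
\begin{equation}\label{action}
\rho(a)(s\otimes x)=\sum_t t\otimes m(a)_{ts}\,x\qquad(x\in X_{|s|})
\end{equation}
is a bijection between representations of $Q$ on $X$ and linear maps
$\rho:A\to\End_\kk(FX)$ for which $\rho-\rho_0$ has raising values. Such a $\rho$
is an algebra homomorphism if and only if $X$ is annihilated by the entries of
the matrices
\[
m(a)m(b)-m(ab)\quad(a,b\in A),\qquad m(1)-\operatorname{diag}(e_{|s|}).
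\]
Let $B$ be the quotient of $\kk Q$ by these entries. The diagonal blocks of the
above matrices vanish, since each $\Delta(i)$ is an $A$-module. So the relations
lie in the ideal generated by the arrows, and $B$ is directed. Finally,
\eqref{action} shows that $Fu$ is $A$-linear if and only if $u$ commutes with all
arrows.
\end{proof}

Thus $F$ is a functor $B\modu\to A\modu$ with $FS(i)=\Delta(i)$. Put
\[
P=FB=\bigoplus_i\Delta(i)\otimes e_iB.
\]
This is an $A$-$B$-bimodule, which is projective over $B$, and \eqref{action}
identifies $F$ with $P\otimes_B-$. The submodules $F(X_{\geq i})$ form an ordered
filtration of $FX$.

\begin{lem}\label{dense}
Every $N\in\FD$ is isomorphic to $FX$ for some $B$-module $X$.
\end{lem}

\begin{proof}
Choose an ordered filtration of $N$ and $A$-linear isomorphisms
$\Delta(i)\otimes X_i\to N_i/N_{i+1}$. Lift them to $\kk$-linear maps into $N_i$.
The sum of the lifts is a bijection $FX\to N$, and it turns the action on $N$ into
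a triangular action.
\end{proof}

\subsection{Homomorphisms between filtered modules}

Let $X$ and $Y$ be $B$-modules. By Lemma \ref{ordered}, an $A$-linear map
$f:FX\to FY$ is block triangular. Its diagonal blocks are the maps induced on the
factors of the filtrations. They are $A$-linear, hence of the form $1\otimes u_i$,
because $\End_A(\Delta(i))=\kk$. So there is a unique decomposition
\[
f=Fu+f^+\qquad\text{with $u$ graded and $f^+$ raising.}
\]

\begin{lem}\label{key}
If $X$ is a projective $B$-module, then the sequence
\[
0\to\Hom_B(X,Y)\xrightarrow{\,F\,}\Hom_A(FX,FY)
\xrightarrow{\,f\mapsto f^+\,}\Hom^+(X,Y)\to0
\]
is exact.
\end{lem}

\begin{proof}
Exactness at the first two terms follows from Proposition \ref{algebraB}. Let $h$
be raising, and let $\rho$ and $\sigma$ be the actions on $FX$ and $FY$. Put
$E=Y\oplus X$ as a graded space, and let $a\in A$ act on $FE=FY\oplus FX$ by
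\[
\begin{pmatrix}1&h\\0&1\end{pmatrix}^{-1}
\begin{pmatrix}\sigma(a)&0\\0&\rho(a)\end{pmatrix}
\begin{pmatrix}1&h\\0&1\end{pmatrix}
=\begin{pmatrix}\sigma(a)&\sigma(a)h-h\rho(a)\\0&\rho(a)\end{pmatrix}.
\]
The upper right entry is raising, so this action is triangular. By Proposition
\ref{algebraB}, $E$ is a $B$-module and the projection $E\to X$ is $B$-linear.
Since $X$ is projective, the projection has a $B$-linear section $\binom u1$. The
composition
\[
FX\xrightarrow{\ \binom{Fu}{1}\ }FE\xrightarrow{\ (1\ \ h)\ }FY
\]
of two $A$-linear maps is $f=Fu+h$, and $f^+=h$.
\end{proof}

\section{The box of a quasi-hereditary algebra}\label{sec:comatrix}

Let $P^*=\Hom_{B^{op}}(P,B)$, a $B$-$A$-bimodule. Write $s$ also for
$s\otimes e_{|s|}\in P$, and let $s^*\in P^*$ be the projection onto the summand
$s\otimes e_{|s|}B\cong e_{|s|}B$. Then $p=\sum_s s\,s^*(p)$ for all $p\in P$. The
element $c=\sum_s s\otimes s^*$ corresponds to the identity under
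$P\otimes_BP^*\cong\End_{B^{op}}(P)$, so $ac=ca$ for all $a\in A$. Therefore
\[
W=P^*\otimes_AP,\qquad\mu(\varphi\otimes p)=\varphi\otimes c\otimes p,\qquad
\varepsilon(\varphi\otimes p)=\varphi(p)
\]
are well-defined. This is the \emphbf{comatrix coring} of $P$ \cite{EG03}. The
bimodule $W$ is generated by the elements
$w_{ts}=t^*\otimes s\in e_{|t|}We_{|s|}$, and
\begin{equation}\label{comatrix}
\mu(w_{ts})=\sum_r w_{tr}\otimes w_{rs},\qquad
\varepsilon(w_{ts})=\delta_{ts}e_{|s|}.
\end{equation}
Coassociativity and the counit axioms can be read off from \eqref{comatrix}. So
$\fB=(B,W)$ is a box.

\begin{lem}\label{adjunction}
The functor $F$ extends to a fully faithful functor $\fB\modu\to A\modu$, sending
$f\in\Hom_\fB(X,Y)$ to the map
\[
\hat f:FX\to FY,\qquad s\otimes x\mapsto\sum_t t\otimes f(w_{ts}\otimes x).
\]
\end{lem}

\begin{proof}
As $P$ is projective over $B$, the map $g\mapsto\sum_t t\otimes g(t^*)$ is an
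isomorphism of $A$-modules $\Hom_B(P^*,Y)\to P\otimes_BY$. The assignment
$f\mapsto\hat f$ is the resulting bijection
\[
\Hom_B(P^*\otimes_AFX,Y)\cong\Hom_A(FX,\Hom_B(P^*,Y))\cong\Hom_A(FX,FY).
\]
It says that $f(w_{ts}\otimes-)$ is the $(t,s)$-entry of the matrix of $\hat f$. By
\eqref{comatrix}, composition in $\fB\modu$ becomes matrix multiplication, and a
$B$-linear map $u$ is sent to $Fu$.
\end{proof}

\begin{thm}\label{directed}
The box $\fB$ is directed. More precisely, there is an exact sequence of
$B$-bimodules
\begin{equation}\label{kernel}
0\to V=\bigoplus_{|s|<|t|}Be_{|t|}\otimes e_{|s|}B
\xrightarrow{\ \kappa\ }W\xrightarrow{\ \varepsilon\ }B\to0,
\end{equation}
where $\kappa$ sends the generator $e_{|t|}\otimes e_{|s|}$ of the summand
indexed by $(t,s)$ to $w_{ts}$.
\end{thm}

\begin{proof}
By \eqref{comatrix}, $\varepsilon\kappa=0$. Apply $\Hom_B(-,Y)$ to \eqref{kernel},
viewed as a complex of left modules. We have
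\[
\Hom_B(W,Y)\cong\Hom_A(FB,FY),\qquad
\Hom_B(V,Y)\cong\bigoplus_{|s|<|t|}\Hom_\kk(e_{|s|}B,Y_{|t|})\cong\Hom^+(B,Y).
\]
By Lemma \ref{adjunction}, composition with $\varepsilon$ becomes $u\mapsto Fu$.
Composition with $\kappa$ picks out the entries of $\hat f$ with $|s|<|t|$, so it
becomes $\hat f\mapsto\hat f^+$. Thus we obtain the sequence of Lemma \ref{key}
for $X=B$, which is exact. For $Y=\Hom_\kk(B,\kk)$ it is the $\kk$-dual of
\eqref{kernel}. Hence \eqref{kernel} is exact.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{boxtoalgebra} shows that (ii) implies (i).

Let $A$ be quasi-hereditary with $n$ simple modules, and let $\fB$ be the directed
box of Theorem \ref{directed}. Lemma \ref{adjunction} identifies $R=R_\fB$ with
$\End_A(P)^{op}$ and $G$ with $\Hom_A(P,F-)$. We claim that $P$ is a projective
generator of $A\modu$. By Lemma \ref{dense}, $A\cong FX$ for some $X$. An
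epimorphism $B^m\to X$ gives an epimorphism $P^m\to A$, which splits. So
$P(1),\dots,P(n)$ are direct summands of $P$. On the other hand, $R$ has exactly
$n$ simple modules by Theorem \ref{boxtoalgebra}. Hence $P$ has exactly $n$
indecomposable summands up to isomorphism. This proves the claim.

Therefore $\Hom_A(P,-):A\modu\to R\modu$ is an equivalence, and (ii) holds. This
equivalence sends $\Delta(i)=FS(i)$ to $GS(i)=\Delta_R(i)$. Together with Theorem
\ref{boxtoalgebra} it gives equivalences of exact categories
\[
\FD\simeq\mathcal F(\Delta_R)\simeq\fB\modu .
\]

Finally, by \eqref{leftright}, condition (iii) for $A$ is condition (ii) for
$A^{op}$. It is thus equivalent to $A^{op}$ being quasi-hereditary, and hence to
(i).
\end{proof}

Following \cite{Koe95}, a subalgebra $B$ of a quasi-hereditary algebra $R$ with
$n$ simple modules is an \emphbf{exact Borel subalgebra} if it is directed with
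$n$ vertices, $R\otimes_B-$ is exact and $R\otimes_BS(i)\cong\Delta_R(i)$ for all
$i$.

\begin{proof}[Proof of Corollary \ref{borel}]
Take $R=R_\fB$ as above. By \eqref{restriction}, $B=\End_B(B)^{op}$ is a subalgebra
of $R$. The functor $G$ is exact on $B\modu$ and sends $B$ to the bimodule
${}_RR_B$. So it is isomorphic to $R\otimes_B-$, and $GS(i)=\Delta_R(i)$.
\end{proof}

\appendix

\section{An example and a refinement}

\subsection{The principal block for $\mathfrak{sl}_2$}\label{sl2}

Let $A$ be given by arrows $\alpha:2\to1$ and $\beta:1\to2$ with $\beta\alpha=0$,
and let $c_2\in A$ be the idempotent at the vertex $2$. Then $\Delta(1)$ has a
basis $s$, and $\Delta(2)$ has a basis $t,\alpha t$. The triangular actions on
$X_1\oplus X_2$ are given by
\[
c_2(s\otimes x)=t\otimes px,\qquad\alpha(s\otimes x)=\alpha t\otimes px,\qquad
\beta(s\otimes x)=t\otimes qx
\]
with arbitrary linear maps $p,q:X_1\to X_2$. So $B$ is the Kronecker algebra,
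$\oW$ consists of two copies of $Be_2\otimes e_1B$, and
$P\cong P(1)\oplus P(2)^2$. The arrow $p$ only records a choice of splitting.
Imposing $p=0$ gives the algebra of type $\mathbb A_2$ found in
\cite[Appendix A.1]{KKO14}.

\subsection{Removing superfluous arrows}

The last step of the example works in general. It is a version of the classical
regularisation of boxes.

\begin{prop}
The algebra $B$ has a directed quotient $B_0$ with $n$ vertices such that the
comatrix coring of $FB_0$ is a directed box as required in Theorem \ref{main},
and such that $F$ induces isomorphisms
\[
\Ext^1_{B_0}(S(i),S(j))\cong\Ext^1_A(\Delta(i),\Delta(j)).
\]
\end{prop}

\begin{proof}
For $i<j$ let $H_{ji}=\Hom_\kk(\Delta(i),\Delta(j))$, and define
$\partial:H_{ji}\to\Hom_\kk(A,H_{ji})$ by $(\partial h)(a)=ah-ha$. Its kernel is
$Z_{ji}=\Hom_A(\Delta(i),\Delta(j))$. Choose complements
\[
H_{ji}=Z_{ji}\oplus T_{ji},\qquad
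\Hom_\kk(A,H_{ji})=\partial T_{ji}\oplus C_{ji}.
\]
The $(j,i)$-block of a raising map belongs to $H_{ji}\otimes\Hom_\kk(X_i,Y_j)$. We
say that it lies in $T$ if it belongs to $T_{ji}\otimes\Hom_\kk(X_i,Y_j)$, and
similarly for $Z$ and, for maps depending linearly on $a\in A$, for $C$. Let $B_0$
be the quotient of $B$ by the linear combinations of arrows which express that all
blocks $\rho_{ji}$ with $i<j$ lie in $C$.

Let $\rho$ and $\sigma$ be linear maps on $A$ that differ from $\rho_0$ by raising
maps, and let $f=Fu+h$ with $h$ raising. For $i<j$,
\begin{align*}
(\sigma f-f\rho)_{ji}={}&\partial h_{ji}+\sigma_{ji}(1\otimes u_i)
-(1\otimes u_j)\rho_{ji}\\
&+\sum_{i<l<j}(\sigma_{jl}h_{li}-h_{jl}\rho_{li}).
\end{align*}
Induction on $j-i$ in this formula gives three statements.
\begin{enumerate}[(a)]
\item For a triangular action $\sigma$ and $u=1$, the equation $\sigma f=f\rho$ can
be solved with $h$ in $T$ and the $\rho_{ji}$ in $C$. Then $\rho=f^{-1}\sigma f$ is
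an action. So Lemma \ref{dense} holds for $B_0$.
\item If $X$ and $Y$ are $B_0$-modules, $f$ is $A$-linear and $h$ lies in $T$, then
$h=0$.
\item If $X$ and $Y$ are $B_0$-modules, then there is an $h$ with any prescribed
$Z$-component such that $\sigma h-h\rho$ lies in $C$. For this $h$, the module $E$
in the proof of Lemma \ref{key} is a $B_0$-module.
\end{enumerate}
By (b) and (c), Lemma \ref{key} holds for $B_0$ with $f^+$ replaced by its
$Z$-component. In Theorem \ref{directed}, replace the generators $w_{ts}$,
$|s|<|t|$, by those linear combinations of them which give the coordinates of the
$Z$-component. The proofs in Sections \ref{sec:comatrix} and \ref{sec:proofs} then
apply unchanged.

The map on $\Ext^1$ is surjective by Theorem \ref{boxtoalgebra}. Its domain is
zero unless $i<j$. In that case an extension of $S(i)$ by $S(j)$ is given by a
single block $\rho_{ji}\in C_{ji}$. If it splits over $A$, then $\rho_{ji}$ lies in
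$\partial H_{ji}=\partial T_{ji}$, and so it is zero.
\end{proof}

For any directed box, induction to the right algebra is bijective on $\Ext^m$ for
$m\geq2$ \cite[Corollary 3.5]{BB91}. Thus $B_0$ is a regular exact Borel
subalgebra in the sense of \cite{BKK20}.

\end{document}
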